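\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The conformal volume of products of round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the conformal volume, in the sense of Li and Yau, of the product of two round spheres of dimensions $p,q\geq2$ and arbitrary radii. It is attained by the standard embedding into $S^{p+q+1}$ and, up to M\"obius transformations, by no other conformal map into any sphere. Outside an explicit interval of ratios of the radii, the M\"obius image of largest volume is a non-homogeneous cyclide of Dupin. The sharp lower bound then comes from a non-constant Lagrange multiplier for the conformality constraint. The method also applies when one factor is replaced by any manifold minimally immersed by first eigenfunctions. Finally, we compute the conformal volume of the Berger spheres with long fibers and show that no conformal map attains it.
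\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In 1982 Li and Yau \cite{LY} introduced the \emph{conformal volume} of a closed connected Riemannian manifold $(M,g)$ of dimension $n\geq2$. Call a smooth map $\phi\colon M\to S^N$ into a unit sphere \emph{conformal} if $\phi^*g_{S^N}=f^2g$ with $f>0$ almost everywhere. This includes all branched conformal immersions. Put
\begin{equation}\label{Vc}
V_c(\phi)=\sup_\gamma\Vol(\gamma\circ\phi)
=\sup_{\xi\in\R^{N+1},\,|\xi|<1}\ \int_M\frac{(1-|\xi|^2)^{n/2}}{(1-\langle\xi,\phi\rangle)^n}\,f^n\,dv_g,
\end{equation}
where $\gamma$ runs through the M\"obius group of $S^N$. The conformal volume $V_c(M,g)$ is the infimum of $V_c(\phi)$ over all $N$ and all conformal maps $\phi$. It depends only on the conformal class of $g$.

This invariant connects several variational problems. It bounds the first positive eigenvalue of the Laplacian through
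\[
\lambda_1(M,g)\Vol(M,g)^{2/n}\leq n\,V_c(M,g)^{2/n},
\]
and it bounds from below the Willmore energy of conformally immersed surfaces and the volume of conformal minimal immersions into spheres \cite{LY,EI}. Bernstein \cite{Ber} proved that it also gives a lower bound for the entropy of self-shrinkers. By a theorem of Petrides \cite{Pet} it exceeds $|S^n|$, for $n\geq3$, unless $M$ is conformally round. Jammes \cite{Jam} showed that its infimum over all conformal classes of $M$ is bounded in terms of $n$.

Exact values are scarce, because the infimum ranges over all codimensions. Call $(\Sigma^n,g)$ \emph{$\lambda_1$-minimal} if $\lambda_1(\Sigma,g)=n$ and $g$ is induced by a minimal immersion into a unit sphere. Li and Yau for $n=2$, and El Soufi and Ilias \cite{EI} in general, showed that such a manifold has $V_c=\Vol$. This covers the compact irreducible symmetric spaces, suitably scaled, and the minimal Clifford products $S^p(\sqrt{p/n})\times S^q(\sqrt{q/n})$ with $n=p+q$.

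Values of a different kind were found by Montiel and Ros \cite{MR} for $2$-tori. They embedded every flat torus homothetically into $S^5$ and proved that the area of this embedding is a lower bound for the conformal volume. They obtained equality for some rectangular tori and conjectured it on an explicit region of the moduli space. Bryant \cite{Bry} proved their conjecture. For the rectangular torus $S^1(\sqrt r)\times S^1(\sqrt{1-r})$ the region is $\frac13\leq r\leq\frac23$. Beyond it the homogeneous embedding no longer has the largest area in its M\"obius orbit. There Bryant computed the supremum over the orbit, which is an upper bound for the conformal volume. In dimension $n\geq3$ we know of no conformal class without a $\lambda_1$-minimal metric whose conformal volume has been computed. In particular, for a product of two spheres the value was known for just one ratio of the radii.

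Here we solve this problem for all radii when $p,q\geq2$. For $0<r<1$ write
\[
M_r=S^p(\sqrt r)\times S^q(\sqrt{1-r}),\qquad n=p+q,
\]
and let $\psi_r\colon M_r\to S^{n+1}$ be the inclusion. Every product of two round spheres is homothetic to some $M_r$, and $\Vol(M_r)=r^{p/2}(1-r)^{q/2}|S^p||S^q|$.

\begin{Definition}
With ${}_2F_1$ the hypergeometric function, let
\begin{equation}\label{Theta}
\Theta_{p,q}(r)=\max_{0\leq x\leq r}\Big(1-\frac xr\Big)^{n/2}\,{}_2F_1\Big(\frac n2,\frac{n+1}2;\frac{p+1}2;x\Big).
\end{equation}
\end{Definition}

\begin{Theorem}[Main Theorem]\label{main}
Let $p,q\geq2$ and $0<r<1$. Then
\[
V_c(M_r)=V_c(\psi_r)=\Vol(M_r)\cdot
\begin{cases}
\Theta_{q,p}(1-r)&\text{if }\ r<\frac p{n+1},\\[2pt]
1&\text{if }\ \frac p{n+1}\leq r\leq\frac{p+1}{n+1},\\[2pt]
\Theta_{p,q}(r)&\text{if }\ r>\frac{p+1}{n+1}.
\end{cases}
\]
If a conformal map $\Phi\colon M_r\to S^N$ satisfies $V_c(\Phi)=V_c(M_r)$, then $N\geq n+1$ and $\Phi$ is the image of $\psi_r\colon M_r\to S^{n+1}\subset S^N$ under a M\"obius transformation.

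The same conclusions hold if $n\geq3$ and one factor is a circle of squared radius at most $\frac2{n+1}$.
\end{Theorem}

The maximum in \eqref{Theta} is attained at a single point. In the simplest cases it can be found in closed form.

\begin{Corollary}\label{examples}
For $n\geq3$ and $\frac n{n+1}\leq r<1$,
\[
V_c\big(S^{n-1}(\sqrt r)\times S^1(\sqrt{1-r})\big)=\frac{2\pi\,|S^{n-1}|\,n^{n/2}}{(n+1)^{(n+1)/2}\sqrt r}.
\]
Moreover,
\[
V_c\big(S^2(\sqrt r)\times S^2(\sqrt{1-r})\big)=
\begin{cases}
16\pi^2r(1-r)&\text{if }\ \frac12\leq r\leq\frac35,\\[3pt]
\dfrac{4\pi^2(3+r)^3}{81\,r}&\text{if }\ \frac35\leq r<1.
\end{cases}
\]
\end{Corollary}

For the value of the conformal volume, roundness is needed only for the large factor, and in the middle range it is not needed at all.

\begin{Theorem}\label{general}
Let $(\Sigma_1^p,g_1)$ and $(\Sigma_2^q,g_2)$ be $\lambda_1$-minimal, and let $M=\Sigma_1\times\Sigma_2$ carry the metric $g=rg_1+(1-r)g_2$.
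\begin{enumerate}
\item If $\frac p{n+1}\leq r\leq\frac{p+1}{n+1}$, then $V_c(M,g)=\Vol(M,g)$.
\item If $\Sigma_1=S^p$ with $p\geq2$ and $\frac{p+1}{n+1}<r<1$, then $V_c(M,g)=\Theta_{p,q}(r)\Vol(M,g)$.
\end{enumerate}
\end{Theorem}

In all these cases a smooth immersion attains the infimum. This is not a general fact. On $S^n\subset\C^{d+1}$, $n=2d+1\geq3$, write the round metric as $g_H+\eta^2$, where $\eta$ is dual to the unit Hopf field. The Berger metrics are $g_b=g_H+b^2\eta^2$.

\begin{Theorem}\label{berger}
For $b\geq1$ we have $V_c(S^n,g_b)=b\,|S^n|$. If $b>1$, no conformal map into a sphere of any dimension attains this value.
\end{Theorem}

The lower bound of Montiel and Ros uses conformality only after averaging over the torus, see \cite[Section 2]{Bry}. In other words, it uses a constant Lagrange multiplier. On $M_r$ this gives $V_c(M_r)\geq\Vol(M_r)$, a bound which tends to zero as $r\to1$, whereas $V_c\geq|S^n|$. Outside the middle range one has to work instead at the M\"obius image of $\psi_r$ of largest volume, which is neither homogeneous nor minimal. On a surface, the multipliers of the conformal constraint are holomorphic quadratic differentials \cite{BPP} and form a finite-dimensional space. In higher dimensions many more are available. We find one that is adapted to this M\"obius image as soon as the large factor has dimension at least two. The case of a long circle factor, which includes the $2$-tori outside Bryant's region, is not settled here, see Remark \ref{circle}.

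Section \ref{strategy} reduces the Main Theorem to two statements:
\begin{enumerate}
\item \textbf{Classification.} The volume on the M\"obius orbit of $\psi_r$ has no critical points which break the symmetry of both factors. This determines $V_c(\psi_r)$ and is done in Section \ref{orbit}.
\item \textbf{Stability.} At the maximum there is a multiplier for which the penalized Dirichlet energy has the coordinate functions as first eigenfunctions. It is constructed in Section \ref{stability}.
\end{enumerate}
Theorems \ref{general} and \ref{berger} are proved in Sections \ref{reduction} and \ref{nonattainment}.

\section{Strategy and the basic observation}\label{strategy}

A conformal map $\Phi$ satisfies the pointwise constraint that the trace-free part of $\Phi^*g_{S^N}$ vanishes. We may therefore pair this trace-free part with any tensor field and add the result to the Dirichlet energy, without changing the energy of conformal maps.

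\begin{Definition}
A \emph{multiplier} on $(M^n,g)$ is a smooth field $T$ of non-negative symmetric endomorphisms of $TM$ with $\tr T=n$. It is \emph{stable} if
\[
\mathcal Q_T(h):=\int_M\Big(\frac1n\langle T\nabla h,\nabla h\rangle-h^2\Big)dv_g\geq0
\]
for all smooth functions $h$ of mean zero. Its \emph{kernel} then consists of the functions of mean zero with $\mathcal Q_T(h)=0$.
\end{Definition}

For $T=\Id$ the following lemma is the argument of \cite{LY,EI}. Balancing has also been combined with operators of the form $\operatorname{div}(T\nabla\,\cdot\,)$ in the study of Reilly type inequalities, see for instance \cite{CW}.

\begin{Lemma}[Basic observation]\label{observation}
If $(M^n,g)$ carries a stable multiplier $T$, then $V_c(M,g)\geq\Vol(M,g)$. If $n\geq3$ and a conformal map $\Phi$ has $V_c(\Phi)=\Vol(M,g)$, then some M\"obius image of $\Phi$ is an isometric immersion whose components lie in the kernel of $T$.
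\end{Lemma}

\begin{proof}
Let $\Phi\colon M\to S^N$ be conformal. The measure $\Phi_*dv_g$ has no atoms, since $d\Phi$ vanishes almost everywhere on each level set of $\Phi$. Hersch's lemma \cite{Her,LY} states that a finite measure on $S^N$ without atoms is carried by some M\"obius transformation to a measure with barycenter $0$. So we may assume that $\int_M\Phi\,dv_g=0$. Write $\Phi^*g_{S^N}=f^2g$. Then $\sum_i\langle T\nabla\Phi_i,\nabla\Phi_i\rangle=f^2\tr T=nf^2$, and hence
\[
\int_M(f^2-1)\,dv_g=\sum_i\mathcal Q_T(\Phi_i)\geq0.
\]
With $\fint$ denoting the average, Jensen's inequality gives
\[
\frac{V_c(\Phi)}{\Vol(M,g)}\geq\fint_Mf^n\geq\Big(\fint_Mf^2\Big)^{n/2}\geq1.
\]
For $n\geq3$, equality forces $f\equiv1$ and $\mathcal Q_T(\Phi_i)=0$ for all $i$.
\end{proof}

We are free to apply the lemma to any metric in the conformal class. The first candidate is the product metric.

\begin{Lemma}\label{constant}
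Let $(\Sigma_1^p,g_1)$ and $(\Sigma_2^q,g_2)$ be $\lambda_1$-minimal and $0<r<1$. Then the metric $rg_1+(1-r)g_2$ carries a stable multiplier. If both factors are spheres, its kernel is spanned by the components of $\psi_r$.
\end{Lemma}

\begin{proof}
Let $T$ be multiplication by $nr/p$ on $T\Sigma_1$ and by $n(1-r)/q$ on $T\Sigma_2$. Then $\tr T=n$, and $-\frac1n\operatorname{div}(T\nabla\,\cdot\,)=-\frac1p\Delta_{g_1}-\frac1q\Delta_{g_2}$. The first positive eigenvalue of this operator is $1$. Its eigenspace is the sum of the first eigenspaces of the two factors.
\end{proof}

The next theorem shows when this bound agrees with $V_c(\psi_r)$.

\begin{Theorem}\label{upper}
Let $p,q\geq1$ and $0<r<1$. Then
\[
V_c(\psi_r)=\max\{\Theta_{p,q}(r),\,\Theta_{q,p}(1-r)\}\Vol(M_r).
\]
If $r\leq\frac{p+1}{n+1}$, then $\Theta_{p,q}(r)=1$. If $r>\frac{p+1}{n+1}$, then $\Theta_{p,q}(r)>1$, and the maximum in \eqref{Theta} is attained at a unique point $x_r\in(0,r)$.
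\end{Theorem}

When $\Theta_{p,q}(r)>1$ we change both the metric and the multiplier.

\begin{Theorem}\label{lower}
Let $p\geq2$, $q\geq1$ and $\frac{p+1}{n+1}<r<1$. Let $(\Sigma^q,g_\Sigma)$ be $\lambda_1$-minimal and $g=rg_{S^p}+(1-r)g_\Sigma$. There is a metric $g_*$ on $S^p\times\Sigma$, conformal to $g$ and of volume $\Theta_{p,q}(r)\Vol(g)$, which carries a stable multiplier. If $\Sigma=S^q$, then $g_*$ is induced by a M\"obius image $\phi$ of $\psi_r$, and the kernel is spanned by the components of $\phi$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{upper} and \ref{lower}]
After interchanging the factors we may assume that $r\geq\frac p{n+1}$. Then $1-r\leq\frac{q+1}{n+1}$, so Theorem \ref{upper} gives $V_c(\psi_r)=\Theta_{p,q}(r)\Vol(M_r)$. If $r\leq\frac{p+1}{n+1}$, put $\phi=\psi_r$ and use Lemma \ref{constant}. Otherwise the hypotheses imply $p\geq2$, and we take $\phi$ from Theorem \ref{lower}. In both cases the metric induced by $\phi$ has volume $V_c(\psi_r)$ and carries a stable multiplier. Lemma \ref{observation} gives $V_c(M_r)\geq V_c(\psi_r)$, and the reverse inequality holds by definition.

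Suppose that $V_c(\Phi)=V_c(M_r)$. By Lemma \ref{observation} and the description of the kernel, we may assume after a M\"obius transformation that $\Phi=A\phi$ for a linear map $A\colon\R^{n+2}\to\R^{N+1}$, and that $\Phi$ and $\phi$ induce the same metric. The symmetric form $B(X,Y)=\langle AX,AY\rangle-\langle X,Y\rangle$ satisfies $B(\phi,\phi)=0$ and $B(d\phi,d\phi)=0$. Differentiating the first identity gives $B(\phi,d\phi)=0$. Thus $B$ vanishes on the orthogonal complement of every unit normal of the hypersurface $\phi$. Since $\phi$ is not a great sphere, there are infinitely many such hyperplanes. A non-zero quadratic form vanishes on at most two hyperplanes, so $B=0$ and $A$ is a linear isometry. As M\"obius transformations of $S^{n+1}$ extend to $S^N$, the proof is complete.
\end{proof}

\section{A classification of critical points on the M\"obius orbit}\label{orbit}

In this section $p,q\geq1$ and we prove Theorem \ref{upper}. For $p=q=1$ the result is due to Bryant \cite{Bry}, who excludes interior critical points by a Gr\"obner basis computation. Our argument is based on a trace identity.

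Write points of $S^p\times S^q$ as $(u,v)$, with first coordinates $u_0$ and $v_0$, so that $\psi_r=(\sqrt r\,u,\sqrt{1-r}\,v)$. On the set $\Omega=\{(x,y):x,y\geq0,\ \sqrt x+\sqrt y<1\}$ define
\[
F(x,y)=\fint_{S^p\times S^q}\big(1-\sqrt x\,u_0-\sqrt y\,v_0\big)^{-n},\qquad U=F^{-2/n}.
\]
Odd moments of $u_0$ and $v_0$ vanish, so $F$ is a power series in $x,y$ with positive coefficients. It converges for $\sqrt{|x|}+\sqrt{|y|}<1$. Hence $U$ is analytic near $\Omega$, and on $\Omega$ we have $U>0$, $U_x<0$ and $U_y<0$. For $\xi=(\xi_1,\xi_2)$ put $x=r|\xi_1|^2$ and $y=(1-r)|\xi_2|^2$. Then \eqref{Vc} becomes
\begin{equation}\label{triangle}
\Big(\frac{V_c(\psi_r)}{\Vol(M_r)}\Big)^{2/n}=\sup\Big\{\frac{1-\frac xr-\frac y{1-r}}{U(x,y)}\ :\ x,y\geq0,\ \frac xr+\frac y{1-r}<1\Big\}.
\end{equation}

For $z\in\Omega$ let $\ell_z(\zeta)=U(z)+dU_z(\zeta-z)$ be the tangent affine function of $U$. By the signs above it has the form
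\[
\ell_z(\zeta)=k\Big(1-\frac{\zeta_1}{r_1}-\frac{\zeta_2}{r_2}\Big),
\]
where $k,r_1,r_2$ are positive analytic functions of $z$. If the function $(1-x/a-y/b)/U$ is positive and has vanishing differential at $z$, then its numerator is a multiple of $\ell_z$, so $(r_1,r_2)(z)=(a,b)$. The following proposition excludes this when $a+b\leq1$.

\begin{Proposition}\label{sigma}
The function $\sigma=r_1+r_2$ satisfies $\sigma>1$ on $\Omega$.
\end{Proposition}

\begin{proof}
\textbf{Step (1).} \emph{If $\sigma(z)\leq1$, then both coordinates of $z$ are positive and $\Hess U(z)$ is positive definite.}

Fix $z=(x,y)$ and the corresponding numbers $k,r_1,r_2$. For $X=(X_0,X_1,X_2)$ in $\R\times\R^{p+1}\times\R^{q+1}$ let
\[
D_X=X_0-\langle X_1,u\rangle-\langle X_2,v\rangle,\qquad
(X,X)=-X_0^2+\frac{|X_1|^2}{r_1}+\frac{|X_2|^2}{r_2}.
\]
On the cone $X_0>|X_1|+|X_2|$ put $\pi(X)=X_0^{-2}(|X_1|^2,|X_2|^2)$ and
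\[
\widehat U(X)=\Big(\fint D_X^{-n}\Big)^{-2/n}=X_0^2\,U(\pi(X)).
\]
Then
\[
\widehat U(X)+k(X,X)=X_0^2\,(U-\ell_z)(\pi(X)).
\]
Choose a point $Z$ with $Z_0=1$ and $\pi(Z)=z$. Since $U-\ell_z$ and its differential vanish at $z$, we have at $Z$
\begin{equation}\label{contact}
\begin{gathered}
\widehat U=-k(Z,Z),\qquad d\widehat U=-2k(Z,\cdot),\\
H:=\Hess\widehat U+2k(\cdot,\cdot)=\Hess U(d\pi\,\cdot,d\pi\,\cdot).
\end{gathered}
\end{equation}
In particular $Z$ is timelike for the Lorentz form $(\cdot,\cdot)$. Its orthogonal complement $E$ is a Euclidean space of dimension $n+2$. For $Y\in E$ we have $d\widehat U(Y)=0$, and therefore
\begin{equation}\label{hess}
H(Y,Y)=2k(Y,Y)-2(n+1)\,\widehat U(Z)\,\frac{\fint D_Y^2D_Z^{-n-2}}{\fint D_Z^{-n}}.
\end{equation}
The function $D_Y$ does not vanish identically if $Y\neq0$. So every eigenvalue of $H$ on $E$ is strictly less than $2k$.

For fixed $(u,v)$ the linear form $X\mapsto D_X$ has Lorentz square $-1+r_1+r_2=\sigma-1$. For an orthonormal basis $(Y_i)$ of $E$ this means
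\[
\sum_iD_{Y_i}^2=\sigma-1+\frac{k\,D_Z^2}{\widehat U(Z)}.
\]
Taking the trace in \eqref{hess}, we obtain with some $C>0$
\[
\tr_EH=2k(n+2)-2k(n+1)-C(\sigma-1)=2k+C(1-\sigma).
\]
If $\sigma\leq1$, the trace is at least $2k$, so $H$ has at least two positive eigenvalues on $E$. By \eqref{contact}, $d\pi$ has rank two at $Z$ and $\Hess U(z)$ is positive definite. Rank two means that $x,y>0$.

\smallskip
\textbf{Step (2).} \emph{The set $\{\sigma\leq1\}$ is empty.}

Suppose it is not. The function $\delta=\sqrt x+\sqrt y$ has compact sublevel sets in $\Omega$ at all levels below $1$. It therefore attains its minimum over $\{\sigma\leq1\}$ at some $z=(x,y)$, which is an interior point of $\Omega$ by Step (1). Consider the vector
\[
w=\sigma z-(r_1^2,r_2^2).
\]
As $\ell_z(z)=U(z)>0$, the Cauchy--Schwarz inequality gives $\delta^2\leq\sigma(x/r_1+y/r_2)<\sigma$. Using it a second time,
\[
2\,d\delta(w)=\sigma\delta-\frac{r_1^2}{\sqrt x}-\frac{r_2^2}{\sqrt y}\leq\sigma\delta-\frac{\sigma^2}\delta<0.
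\]
In particular $w\neq0$. The derivative of $\ell_z(\zeta)$ with respect to $z$ in the direction $w$ is $\Hess U(w,\zeta-z)$. Differentiating the identity $\ell_z(r_ie_i)=0$, where $e_1,e_2$ is the standard basis, we find
\[
dr_i(w)=\frac{r_i}k\Hess U(w,r_ie_i-z).
\]
Summing over $i$ gives $d\sigma(w)=-\frac1k\Hess U(w,w)$, which is negative by Step (1). Both $\sigma$ and $\delta$ thus decrease in the direction $w$, contrary to the choice of $z$.
\end{proof}

It remains to study the coordinate axes. The moments of $u_0$ are $\fint_{S^p}u_0^{2j}=(\frac12)_j/(\frac{p+1}2)_j$, so that
\begin{equation}\label{axis}
F_0(x):=F(x,0)={}_2F_1\Big(\frac n2,\frac{n+1}2;\frac{p+1}2;x\Big).
\end{equation}

\begin{Lemma}\label{riccati}
The function $R(x)=x+\frac n2F_0(x)/F_0'(x)$ is strictly increasing on $[0,1)$. It satisfies $R(0)=\frac{p+1}{n+1}$ and $R(x)>x$.
\end{Lemma}

\begin{proof}
The last two claims follow from \eqref{axis}. In terms of $R$, the hypergeometric equation
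\[
x(1-x)F_0''+\Big(\frac{p+1}2-\Big(n+\frac32\Big)x\Big)F_0'-\frac{n(n+1)}4F_0=0
\]
reads
\begin{equation}\label{ode}
2x(1-x)R'=x(q+1-R)-(n+1)R\,\big(R-R(0)\big).
\end{equation}
Differentiating at $x=0$ gives $(p+3)R'(0)=q+1-R(0)>0$. Suppose that $R'$ has a first zero $x_1\in(0,1)$. Then $R(x_1)>R(0)$, and \eqref{ode} implies $q+1-R(x_1)>0$. Differentiating \eqref{ode} at $x_1$ gives $2x_1(1-x_1)R''(x_1)=q+1-R(x_1)>0$. This is impossible, because $R'>0$ to the left of $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Restricting \eqref{triangle} to the two axes shows that $V_c(\psi_r)$ is at least the asserted value. For the converse let $0<\theta<1$, $a=\theta r$ and $b=\theta(1-r)$. The closed triangle $x,y\geq0$, $x/a+y/b\leq1$ is a compact subset of $\Omega$. The function $(1-x/a-y/b)/U$ attains a positive maximum on it. This maximum is not on the hypotenuse, and by Proposition \ref{sigma} it is not in the interior. It therefore lies on an axis and is at most $\max\{\Theta_{p,q}(r),\Theta_{q,p}(1-r)\}^{2/n}$. Letting $\theta\to1$ bounds the supremum in \eqref{triangle} by the same number.

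On $[0,r)$ the logarithmic derivative of $(1-x/r)^{n/2}F_0(x)$ is
\[
\frac n2\Big(\frac1{R(x)-x}-\frac1{r-x}\Big),
\]
which has the sign of $r-R(x)$. If $r\leq R(0)$, Lemma \ref{riccati} shows that the maximum is at $x=0$. Otherwise $R(0)<r<R(r)$, and the maximum is attained exactly at the unique solution $x_r\in(0,r)$ of $R(x_r)=r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
By Theorem \ref{main} we only have to evaluate $\Theta_{p,q}$. For $q=1$ we have $F_0=(1-x)^{-(n+1)/2}$ and $x_r=(n+1)r-n$. Hence
\[
\Theta_{n-1,1}(r)=n^{n/2}(n+1)^{-(n+1)/2}\,r^{-n/2}(1-r)^{-1/2}.
\]
For $p=q=2$ we have $F_0=(1+x/3)(1-x)^{-3}$ and $R=(3+3x)/(5+x)$. Thus $x_r=(5r-3)/(3-r)$ and $\Theta_{2,2}(r)=(3+r)^3/\big(324\,r^2(1-r)\big)$ for $r\geq\frac35$.
\end{proof}

\section{Stability of a penalized Dirichlet energy}\label{stability}

We now prove Theorem \ref{lower}. There are four steps:
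\begin{enumerate}
\item description of the metric $g_*$ as a warped product,
\item construction of the multiplier,
\item positivity of the multiplier,
\item stability and identification of the kernel.
\end{enumerate}

\subsection*{Step (1): The metric}
Let $x=x_r$ be given by Theorem \ref{upper}, and put $\lambda=\sqrt x$ and $s=\sqrt{x/r}$. Both numbers lie in $(0,1)$. With $u=(u_0,u')\in S^p\subset\R\times\R^p$, define
\[
g_*=\frac{1-s^2}{(1-\lambda u_0)^2}\,g.
\]
By \eqref{axis} its volume is $\Theta_{p,q}(r)\Vol(g)$. If $\Sigma=S^q$, then $g_*$ is induced by the M\"obius image
\begin{equation}\label{phi}
\phi=\frac1{1-\lambda u_0}\Big(\sqrt r\,u_0-s,\ \sqrt{1-s^2}\sqrt r\,u',\ \sqrt{1-s^2}\sqrt{1-r}\,v\Big)
\end{equation}
of $\psi_r$. We reparametrize $S^p$ by the conformal diffeomorphism
\[
\big(t,\sqrt{1-t^2}\,\omega\big)=\frac{\big(u_0-\lambda,\ \sqrt{1-\lambda^2}\,u'\big)}{1-\lambda u_0},\qquad t\in[-1,1],\quad\omega\in S^{p-1}.
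\]
It satisfies $1+\lambda t=(1-x)/(1-\lambda u_0)$. Define positive numbers $c,\kappa,\tau$ and a positive function $\rho$ by
\[
c^2=\frac{r-x}{1-x},\qquad\kappa^2=\frac{(r-x)(1-r)}{r(1-x)^2},\qquad\tau=\frac{\lambda(1-r)}{r-x},\qquad\rho(t)=\kappa(1+\lambda t).
\]
In the new coordinates
\begin{equation}\label{warped}
g_*=c^2g_{S^p}+\rho(t)^2g_\Sigma,\qquad
\phi=\Big(\frac{c^2}{\sqrt r}(t-\tau),\ c\sqrt{1-t^2}\,\omega,\ \rho(t)\,v\Big).
\end{equation}
The volume form of $g_*$ is a constant multiple of $m(t)\,dt\,d\omega\,dv_\Sigma$, where
\[
m(t)=(1+\lambda t)^q(1-t^2)^{p/2-1}.
\]

By the choice of $x$, the number $s$ is a critical point of the function
\[
s\longmapsto\int(1-s^2)^{n/2}(1-s\sqrt r\,u_0)^{-n}\,dv_g.
\]
Its derivative there is $\frac n{1-s^2}\int\phi_0\,dv_{g_*}$, where $\phi_0$ is the first component in \eqref{phi}, a function on $S^p$. Hence
\begin{equation}\label{mean}
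\int_{-1}^1(t-\tau)\,m(t)\,dt=0.
\end{equation}
In particular $\tau<1$. Put $\bar\rho=\rho(\tau)$. From $1+\lambda\tau=r/c^2$ we obtain
\begin{equation}\label{traceid}
\bar\rho\,\rho(t)=\frac{1-r}{1-x}(1+\lambda t)=1-c^2(1-\tau t).
\end{equation}

\subsection*{Step (2): The multiplier}
Define functions $P,\alpha,\beta$ of $t$ by
\begin{equation}\label{alphabeta}
P(t)=\int_t^1(t'-\tau)\,m(t')\,dt',\qquad\alpha=\frac P{(1-t^2)m},\qquad\alpha+(p-1)\beta=1-\tau t.
\end{equation}
The definition of $\beta$ is where we need $p\geq2$. By \eqref{mean}, $P$ vanishes at $t=\pm1$. It increases for $t<\tau$ and decreases for $t>\tau$, so $P>0$ and $\alpha>0$ on $(-1,1)$. The substitution $t'=1-(1-t)\vartheta$ shows that $\alpha$ is smooth up to $t=1$. Using \eqref{mean}, the same holds at $t=-1$. The boundary values are
\[
\alpha(\pm1)=\beta(\pm1)=\frac{1\mp\tau}p.
\]
Let $T$ be multiplication by
\[
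nc^2\alpha\ \text{ on }\partial_t,\qquad nc^2\beta\ \text{ on }TS^{p-1},\qquad\frac nq\,\bar\rho\rho\ \text{ on }T\Sigma.
\]
Since $(\alpha-\beta)/(1-t^2)$ is smooth on $[-1,1]$, the tensor $T$ extends smoothly over the poles of $S^p$. Equations \eqref{traceid} and \eqref{alphabeta} give $\tr T=n$.

\subsection*{Step (3): Positivity}
To see that $T$ is a multiplier it remains to control the sign of $\beta$.

\begin{Lemma}\label{positive}
We have $\beta>0$ on $(-1,1)$.
\end{Lemma}

\begin{proof}
Consider
\begin{equation}\label{G}
G=(1-\tau t)(1-t^2)m-P.
\end{equation}
This function equals $(p-1)(1-t^2)m\beta$ and vanishes at $t=\pm1$. Using $P'=-(t-\tau)m$ and $t-\tau=t(1-\tau t)-\tau(1-t^2)$, we compute
\begin{equation}\label{Gprime}
\frac{G'}{(1-\tau t)(1-t^2)m}=-\frac{(p-1)\,t}{1-t^2}+\frac{q\lambda}{1+\lambda t}-\frac{2\tau}{1-\tau t}.
\end{equation}
Each of the three summands on the right is strictly decreasing on $(-1,1)$, and their sum runs from $+\infty$ to $-\infty$. So $G$ is first strictly increasing and then strictly decreasing. It is therefore positive on $(-1,1)$.
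\end{proof}

\subsection*{Step (4): Stability}
Up to a positive constant factor, $\mathcal Q_T(h)$ equals
\begin{equation}\label{form}
\int\Big(P\,h_t^2+\Big[\frac\beta{1-t^2}|\nabla_\omega h|^2+\frac{\bar\rho}{q\rho}|\nabla_\Sigma h|^2-h^2\Big]m\Big)\,dt\,d\omega\,dv_\Sigma.
\end{equation}
Let $h$ be smooth of mean zero. By averaging first over $\Sigma$ and then over $\omega$, write
\[
h=h_0(t)+h_1(t,\omega)+h_2(t,\omega,v),
\]
where $h_2$ has mean zero in $v\in\Sigma$, $h_1$ has mean zero in $\omega$, and $\int h_0m\,dt=0$. All three parts are smooth on $S^p\times\Sigma$, and $h_1$ vanishes at the poles. The coefficients in \eqref{form} depend only on $t$, so the three parts are orthogonal for $\mathcal Q_T$ and can be treated separately.

For $h_0$ we need the variance inequality of Cacoullos and Klaassen \cite{Cac,Kla}, whose short proof we recall. By the Cauchy--Schwarz inequality,
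\begin{align*}
\int m\cdot\int h_0^2m&=\iint_{t<t'}\big(h_0(t')-h_0(t)\big)^2m(t)m(t')\,dt\,dt'\\
&\leq\int_{-1}^1h_0'(\zeta)^2\iint_{t<\zeta<t'}(t'-t)\,m(t)m(t')\,dt\,dt'\,d\zeta.
\end{align*}
Writing $t'-t=(t'-\tau)-(t-\tau)$ and using \eqref{mean}, we see that the inner double integral is $P(\zeta)\int m$. Thus $\mathcal Q_T(h_0)\geq0$. Equality holds exactly when $h_0'$ is constant, that is, when $h_0$ is a multiple of $t-\tau$.

For the other two parts put
\[
y_1=\sqrt{1-t^2},\quad W_1=\frac{(p-1)\beta}{1-t^2},\qquad\quad y_2=\rho,\quad W_2=\frac{\bar\rho}\rho.
\]
For any function $y$ we have $-(Py')'/m=(t-\tau)y'-(1-t^2)\alpha y''$. Hence, by \eqref{alphabeta},
\begin{align*}
-\frac{(Py_1')'}m+W_1y_1&=\frac{-t(t-\tau)+\alpha+(p-1)\beta}{y_1}=y_1,\\
-\frac{(Py_2')'}m+W_2y_2&=(\rho-\bar\rho)+\bar\rho=y_2.
\end{align*}
For $i=1,2$ these equations give the pointwise identity
\begin{equation}\label{ground}
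P(\partial_th_i)^2+(W_i-1)\,m\,h_i^2=Py_i^2\Big(\partial_t\frac{h_i}{y_i}\Big)^2+\partial_t\Big(\frac{Py_i'}{y_i}\,h_i^2\Big).
\end{equation}
The last term integrates to zero over $(-1,1)$. For $i=2$ this holds because $P(\pm1)=0$. For $i=1$ it holds because $Py_1'/y_1=-t\alpha m$ is bounded and $h_1$ vanishes at the poles.

Now $\lambda_1(S^{p-1})=p-1$ and $\lambda_1(\Sigma)=q$, so
\[
\int|\nabla_\omega h_1|^2d\omega\geq(p-1)\int h_1^2\,d\omega,\qquad
\int|\nabla_\Sigma h_2|^2dv_\Sigma\geq q\int h_2^2\,dv_\Sigma.
\]
Since $\beta>0$, we may insert these inequalities into \eqref{form} and discard the term containing $|\nabla_\omega h_2|^2$. Identity \eqref{ground} then gives $\mathcal Q_T(h_1)\geq0$ and $\mathcal Q_T(h_2)\geq0$. Hence $T$ is stable.

Equality for $h_1$ holds exactly when $h_1/y_1$ is independent of $t$ and linear in $\omega$. Equality for $h_2$ holds exactly when $h_2/\rho$ is independent of $t$ and $\omega$ and belongs to the first eigenspace of $\Sigma$. If $\Sigma=S^q$, comparison with \eqref{warped} shows that the kernel is spanned by the components of $\phi$. This proves Theorem \ref{lower}, and with it the Main Theorem. \qed

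\begin{Remark}\label{circle}
If $p=1$ there is no direction $TS^{p-1}$, and the condition $\tr T=n$ would require the function $G$ in \eqref{G} to vanish identically. By \eqref{Gprime} this fails whenever $\lambda>0$. So the construction gives no information about a long circle factor.
\end{Remark}

\section{Reduction of general factors to round spheres}\label{reduction}

The lower bounds in Theorem \ref{general} follow from Lemma \ref{observation}, applied to the multipliers of Lemma \ref{constant} and Theorem \ref{lower}. For the upper bounds we compare each factor with a sphere. The next lemma strengthens the fact \cite{LY,EI} that a minimal immersion has the largest volume in its M\"obius orbit. Convex comparisons of this type are familiar from the theory of Stein kernels, see for instance \cite{Sau}.

\begin{Lemma}\label{convex}
Let $\iota\colon\Sigma^q\to S^N$ be a minimal immersion of a closed manifold, let $e$ be a unit vector, and let $\chi\colon[-1,1]\to\R$ be continuous and convex. Then
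\[
\fint_\Sigma\chi(\langle\iota,e\rangle)\leq\fint_{S^q}\chi(v_0).
\]
\end{Lemma}

\begin{proof}
Bernstein polynomials preserve convexity, so we may assume that $\chi$ is a polynomial. The operator $(1-t^2)\partial_t^2-qt\partial_t$ is triangular on polynomials, with diagonal entries $-j(j+q-1)$. Hence there are a polynomial $h$ and a constant $\bar\chi$ with
\[
(1-t^2)h''-qth'=\chi-\bar\chi.
\]
The left-hand side, evaluated at $t=v_0$, is the Laplacian of $h(v_0)$ on $S^q$. So $\bar\chi=\fint_{S^q}\chi(v_0)$. Differentiating twice, we find that $k=h''$ satisfies
\[
(1-t^2)k''-(q+4)tk'-(2q+2)k=\chi''\geq0.
\]
At a maximum point of $k$ on $[-1,1]$ we have $(1-t^2)k''\leq0$ and $tk'\geq0$. Therefore $k\leq0$ everywhere.

The function $f=\langle\iota,e\rangle$ satisfies $\Delta f=-qf$ and $|\nabla f|^2\leq1-f^2$. Consequently
\[
\Delta\big(h(f)\big)=h''(f)|\nabla f|^2-qfh'(f)\geq\chi(f)-\bar\chi,
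\]
and integration over $\Sigma$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\iota_1,\iota_2$ be isometric minimal immersions of the two factors into unit spheres. Then $\psi=(\sqrt r\,\iota_1,\sqrt{1-r}\,\iota_2)$ is an isometric immersion of $(M,g)$ into a unit sphere. For $\xi=(\xi_1,\xi_2)$ with $|\xi|<1$, the function
\[
(a_1,a_2)\longmapsto\big(1-\sqrt r\,|\xi_1|a_1-\sqrt{1-r}\,|\xi_2|a_2\big)^{-n}
\]
is convex on $[-1,1]^2$. We apply Lemma \ref{convex} to the integral \eqref{Vc}, one factor at a time. Together with Theorem \ref{upper} this gives, for $r\geq\frac p{n+1}$,
\[
\frac{V_c(\psi)}{\Vol(M,g)}\leq\frac{V_c(\psi_r)}{\Vol(M_r)}=\Theta_{p,q}(r).
\]
In both cases of the theorem this agrees with the lower bound.
\end{proof}

\section{Conformal classes without a minimizer}\label{nonattainment}

The multipliers used so far were positive definite. For the Berger spheres with long fibers, the multiplier vanishes in the fiber direction. This suggests producing the extra length of the fibers by rapid spiralling, in the manner of Nash \cite{Nash}.

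\begin{proof}[Proof of Theorem \ref{berger}]
Note that $\Vol(S^n,g_b)=b|S^n|$.

\smallskip
\textbf{Step (1): Lower bound.} Let $T$ be $\frac n{2d}$ times the orthogonal projection onto $\ker\eta$, so that $\tr T=n$. On spherical harmonics of bidegree $(i,j)$ the non-negative horizontal Laplacian has the eigenvalue
\[
(i+j)(i+j+2d)-(i-j)^2=4ij+2d(i+j).
\]
For $(i,j)\neq(0,0)$ this is at least $2d$, with equality exactly for linear functions. Hence $T$ is a stable multiplier for $g_b$ whose kernel consists of the linear functions. Lemma \ref{observation} gives $V_c(S^n,g_b)\geq b|S^n|$.

If a conformal map $\Phi$ has $V_c(\Phi)=b|S^n|$, the same lemma provides a real linear map $A$ whose restriction to $S^n$ induces $g_b$. A unit vector $Y\in\C^{d+1}$ is a horizontal tangent vector at some point of $S^n$, and it is the Hopf vector at the point $-iY$. Thus $|AY|=1$ and $|AY|=b$, which forces $b=1$.

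\smallskip
\textbf{Step (2): Upper bound.} The map $z\mapsto z^{\otimes j}$ sends $S^n$ into the unit sphere of $(\C^{d+1})^{\otimes j}$ and induces the metric $jg_H+j^2\eta^2$. For large $j$ put
\[
\phi_j(z)=\big(\sqrt{1-\varepsilon}\,z,\ \sqrt\varepsilon\,z^{\otimes j}\big),\qquad\varepsilon=\frac{b^2-1}{(j-1)(j+1-b^2)}.
\]
Then $\phi_j$ induces the metric $c_jg_b$, where $c_j=1+\varepsilon(j-1)$. As $j\to\infty$ we have $\varepsilon\to0$ and $c_j\to1$.

For $\xi=(\xi_1,\xi_2)$ with $|\xi|<1$ put $a=1-\sqrt\varepsilon\,|\xi_2|$ and $\zeta=\sqrt{1-\varepsilon}\,\xi_1$. Then
\[
a^2-|\zeta|^2=(1-\varepsilon)(1-|\xi|^2)+\big(|\xi_2|-\sqrt\varepsilon\big)^2,\qquad
1-\langle\xi,\phi_j(z)\rangle\geq a-\langle\zeta,z\rangle>0.
\]
M\"obius transformations preserve the total volume of $S^n$, which means that
\[
\fint_{S^n}(a-\langle\zeta,z\rangle)^{-n}=(a^2-|\zeta|^2)^{-n/2}.
\]
Inserting this into \eqref{Vc}, we obtain
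\[
V_c(\phi_j)\leq\Big(\frac{c_j}{1-\varepsilon}\Big)^{n/2}b\,|S^n|.
\]
The right-hand side tends to $b|S^n|$ as $j\to\infty$.
\end{proof}

\end{document}
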